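\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\QD}{(\mathcal{QD})}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}

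\title[Counting hyperplanes and Quillen's dimension]{Counting hyperplanes and
Quillen's dimension for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group has the Quillen dimension property at $2$ when its poset of
nontrivial elementary abelian $2$-subgroups has non-zero rational homology in
the top degree. A theorem of K.\,I.~Piterman asserts this for the
$2$-extensions of the exceptional simple groups of Lie type in odd
characteristic, outside a list of nine possible exceptions.

We give a short proof built on one count: the property holds if every
elementary abelian subgroup of maximal rank shares all but at most one of its
hyperplanes with other such subgroups. We also show that the list of exceptions
has to be corrected. Exactly fourteen groups fail the property. All are in
characteristic $3$, and six of them, including $E_7(3)$, are missing from the
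original list.
\end{abstract}

\maketitle

\section{Introduction}

The topological study of $p$-subgroup posets began with Brown \cite{Brown} and
Quillen \cite{Qui78}. Write $\A_p(G)$ for the poset of nontrivial elementary
abelian $p$-subgroups of a finite group $G$, and $m_p(G)$ for their largest
rank. Quillen conjectured that $\A_p(G)$ is contractible only if
$O_p(G)\neq1$. For solvable groups with $O_p(G)=1$ he proved more, namely
\[ \QD_p\qquad\qquad \widetilde H_{m_p(G)-1}(\A_p(G);\mathbb Q)\neq0. \]
Aschbacher and Smith \cite{AS93} called this the \emph{Quillen dimension
property}. Their approach to the conjecture needs it for the
\emph{$p$-extensions} of a simple group $L$, which are the groups
$LB\leq\Aut(L)$ with $B$ an elementary abelian $p$-group and $L\cap B=1$.
Piterman and Smith \cite{PS} adapted that approach to $p=2$, and Piterman
\cite{Pit} then treated the $2$-extensions of the exceptional groups in odd
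characteristic. His theorem enters the reduction to classical groups in
\cite{Pit26}, and through it the proof of the conjecture announced in
\cite{OAI}.

Our purpose is to give a simpler proof of Piterman's theorem. We obtain it in
the following sharp form.

\begin{theorem}\label{thm:main}
Let $L$ be one of the simple groups ${}^3D_4(q)$, $G_2(q)$, ${}^2G_2(q)'$,
$F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$, with $q$ odd. A
$2$-extension of $L$ satisfies $\QD_2$ if and only if it is not one of the
following:
\begin{enumerate}
\item ${}^2G_2(3)'$, $G_2(3)$, $G_2(3).2$, $F_4(3)$, $E_8(3)$, and the
extensions of $G_2(9)$, $F_4(9)$, $E_8(9)$ by a field involution;
\item $E_7(3)$, $\Inndiag(E_7(3))$, the extension of $E_7(9)$ by a field
involution, the extensions of $E_6(3)$ and ${}^2E_6(3)$ by a graph involution,
and the extension of $E_6(9)$ by a field and a graph involution together.
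\end{enumerate}
\end{theorem}

The possible exceptions in \cite[Theorem 1.1]{Pit} are the groups in (1) and
the extension of ${}^3D_4(9)$ by a field involution. Thus \emph{that statement
is false for the six groups in} (2). Theorem \ref{thm:main} proves every other
case of it, and decides the cases it left open. We refer throughout to the arXiv
version of January 2023, and have not compared it with the journal version. The
error lies in the use of parabolic subgroups in types $E_6$ and $E_7$, and it
affects the argument for every $q$; see Remark \ref{rem:parabolic}. Since all
the exceptions are in characteristic $3$, Corollary 1.2 of \cite{Pit} on
minimal counterexamples to Quillen's conjecture is unaffected.

The proof starts from a numerical feature of the prime $2$. An elementary
abelian group of rank $m$ has $2^m-1$ hyperplanes, and its Steinberg module is
$2^{m-1}$ times as large as that of a hyperplane. Hence a cycle exists as soon
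as each hyperplane lies in two subgroups of maximal rank. One hyperplane may
even be left out, which is just what is needed to add an outer involution. This
handles $G_2$, ${}^2G_2$, ${}^3D_4$ and $\SL_3^{\pm}$, with all their
extensions. The other five families are treated together, using the root
subsystems $2A_2$, $3A_2$, $A_2+A_5$ and $4A_2$. The factor $A_5$ calls for one
further count, in a $6$-dimensional orthogonal space.

As in \cite{Pit}, we take the $2$-ranks from Cohen and Seitz \cite{CS} and the
basic structure theory from \cite{GLS98}. We no longer need classifications of
maximal or strongly embedded subgroups, Euler characteristics, the Segev--Webb
exact sequence, the Borel--Tits theorem, the solvable case of the conjecture,
or computer calculations. No result of \cite{Pit} is used.

Several ideas come from earlier work. Piterman already passes to $\SL_3(q).2$
in type $G_2$ and to products with a factor $\PGL_2(q)$ in types $F_4$ and
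$E_8$, and he counts spheres below elementary abelian subgroups in one case of
type $G_2$. Our proof of failure extends the two-step collapse in his example
on $G_2(3)$. Posets of orthogonal decompositions are related to Quillen posets,
in the unitary case, in \cite{PW}. Cycles on orthogonal frames are constructed
in all dimensions in \cite{OAI}, by a Poincar\'e--Birkhoff--Witt argument and
estimates of Golod--Shafarevich type. Proposition \ref{prop:O6} is a small
instance of that construction, for which we give a direct count.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:tools} contains
the hyperplane count. Section \ref{sec:classical} treats the classical groups
that we need. The ``if'' part of Theorem \ref{thm:main} is proved in Section
\ref{sec:exceptional}, and the ``only if'' part, independently, in Section
\ref{sec:fail}.

\section{Preliminaries}\label{sec:prelim}

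Homology has rational coefficients. Let $\mathcal P$ be a finite poset whose
maximal chains $x_1<\dots<x_m$ all have $m$ terms. A cycle of degree $m-1$ is a
function $z$ on these chains such that, for each $i$,
\begin{itemize}
\item[$(C_i)$] the values of $z$ sum to zero when $x_i$ varies and the other
terms are fixed.
\end{itemize}
If $x$ occurs as the $h$-th term of a maximal chain, we say that it has height
$h$. Let $Z_x$ be the space of functions on the chains $x_1<\dots<x_h=x$ that
satisfy $(C_i)$ for $i<h$. This is the top reduced homology of
$\mathcal P_{<x}$. Summing over the last term gives a linear map
\begin{equation}\label{eq:d}
\partial:\bigoplus_{x\text{ of height }m}Z_x\longrightarrow
\bigoplus_{y\text{ of height }m-1}Z_y,
\qquad \ker\partial=\widetilde H_{m-1}(\mathcal P).
\end{equation}
For $\A_2(G)$ we apply this to the subposet of subgroups that lie in a member
of rank $m_2(G)$. We use two classical descriptions of $Z_x$.

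\begin{proposition}\label{prop:local}
\begin{enumerate}
\item \textup{(Solomon--Tits \cite{Sol})} If $E\in\A_2(G)$ has rank $h$, then
$\dim Z_E=2^{\binom h2}$.
\item \textup{(See \cite{Wachs})} The top homology of the proper part of the
lattice of partitions of a $k$-set has dimension $(k-1)!$. Fix an element of
the set. A top cycle is determined by its values on the chains in which the
block of this element absorbs the other elements one at a time.
\end{enumerate}
\end{proposition}

We turn to groups of Lie type, for which our references are \cite{GLS98,MT}.
Let $q$ be a power of an odd prime $r$, and $\KK$ an algebraic closure of
$\FF_q$. Let $\GG$ be an adjoint simple group over $\KK$ of exceptional type
and rank $n$, with maximal torus $T$, Weyl group $W$ and Chevalley generators
$x_\alpha(c)$. For a torus $S$, put $S[2]=\{s\in S:s^2=1\}$.

\begin{theorem}[Cohen--Seitz \cite{CS}]\label{thm:CS}
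The largest rank of an elementary abelian $2$-subgroup of $\GG$ is $n$ in type
$E_6$, and $n+1$ otherwise. The subgroups of this rank are conjugate in $\GG$.
\end{theorem}

Consider the commuting automorphisms
\[ \theta:x_\alpha(c)\mapsto x_{-\alpha}(-c),\qquad
   \sigma_q:x_\alpha(c)\mapsto x_\alpha(c^q). \]
The involution $\theta$ inverts $T$. Outside type $E_6$ it is inner, and we
regard it as an element of $\GG$. On $\SL_d(\KK)$ the same symbols denote the
inverse transpose and the entrywise $q$-th power. Given a sign $\epsilon$, put
$\sigma=\sigma_q$ if $\epsilon=1$, and $\sigma=\theta\sigma_q$ if
$\epsilon=-1$. If $\epsilon=1$ and $q$ is a square, let $\phi$ be the
involution induced by $\sigma_{\sqrt q}$ on the fixed points of $\sigma$, and
put $\Gamma=\gen{\theta,\phi}$. Otherwise put $\Gamma=\gen\theta$. For
$B\leq\Gamma$, set $q_B=q$ if $B\leq\gen\theta$, and $q_B=\sqrt q$ otherwise.
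We call $B$ \emph{bad} if $\theta\in B$ and $q_B=3$.

The simple groups of Theorem \ref{thm:main}, other than ${}^3D_4(q)$ and
${}^2G_2(q)'$, are the groups $L=O^{r'}(\GG^\sigma)$, and
$\GG^\sigma=\Inndiag(L)$. Here we take $\epsilon=-1$ for ${}^2E_6(q)$ and for
$E_7(q)$ with $q\equiv3\pmod4$, and $\epsilon=1$ in all other cases.

We need one consequence of Lang's theorem. Let $\psi$ be a Steinberg
endomorphism of a connected group, and $H$ the group of fixed points of
$\psi^2$. Then
\begin{equation}\label{eq:Lang}
\text{every involution in the coset $H\psi$ of $H\gen\psi$ is $H$-conjugate to
$\psi$.}
\end{equation}
Indeed, write $h=g^{-1}\psi(g)$; the equation $h\psi(h)=1$ says that $g\in H$.

\begin{lemma}\label{lm:setup}
Let $L=O^{r'}(\GG^\sigma)$ be as above.
\begin{enumerate}
\item If $\sigma$ acts on a torus $S\leq\GG$ by $s\mapsto s^{\epsilon q}$, then
$S[2]\leq L$. In particular $T[2]\leq L$.
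\item Outside type $E_6$ we have $\theta\in L$.
\item Let $B\leq\Gamma$, with $\theta\in B$ unless the type is $E_6$. Then
$m_2(LB)=n+m_2(B)$.
\item Outside type $G_2$, every $2$-extension of $L$ is isomorphic to a group
$LB$ as in \textup{(3)}, or to $\Inndiag(E_7(q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The index $|\GG^\sigma:L|$ is odd except in type $E_7$. There it is $2$ and
$\epsilon q\equiv1\pmod4$, so each element of $S[2]$ is a square in $S^\sigma$.

(2) The elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ are fixed by $\theta$.
They lie in images of $\SL_2^\epsilon(q)$, hence in $L$. Some product $w$ of
them represents $-1\in W$. Then $w^{-1}\theta\in C_T(\theta)=T[2]\leq L$.

(3) The subgroup $T[2]\times B$ attains the upper bound given by Theorem
\ref{thm:CS}.

(4) By \cite[Theorem 2.5.12]{GLS98}, $\Aut(L)=\GG^\sigma\gen{\theta,\sigma_r}$.
If $|\GG^\sigma:L|$ is odd, then by Sylow's theorem every elementary abelian
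$2$-subgroup of $\Out(L)$ is conjugate into the image of $\Gamma$. In type
$E_7$, an involution outside $\GG^\sigma$ is conjugate to $\phi$ by
\eqref{eq:Lang}, so it lies in $L\phi$ because $\Out(L)$ is abelian. The only
$2$-extensions are therefore $L$, $L\gen\phi$ and $\GG^\sigma$.
\end{proof}

\section{Tools for proving \texorpdfstring{$\QD_2$}{QD2}}\label{sec:tools}

\begin{definition}
Let $\mathcal E(G)$ be the set of members of $\A_2(G)$ of rank $m_2(G)$. A
hyperplane (a subgroup of index $2$) of $E\in\mathcal E(G)$ is \emph{free} if
it lies in no other member of $\mathcal E(G)$. The group $G$ is \emph{thick} if
there are no free hyperplanes.
\end{definition}

For a hyperplane $F$ of $E\in\mathcal E(G)$, we note that
\begin{equation}\label{eq:invert}
\text{$F$ is not free if some $e\in E\setminus F$ inverts an element
$s\in C_G(F)$ with $s^2\neq1$,}
\end{equation}
since $\gen{F,se}$ is then another member of $\mathcal E(G)$.

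\begin{lemma}\label{lm:count}
Suppose that $m=m_2(G)\geq2$ and that each $E\in\mathcal E(G)$ has at most one
free hyperplane. Then $G$ satisfies $\QD_2$.
\end{lemma}

\begin{proof}
The number of subgroups that are hyperplanes of members of $\mathcal E(G)$ is
at most
\[ \Bigl(1+\frac{2^m-2}{2}\Bigr)|\mathcal E(G)|=2^{m-1}|\mathcal E(G)|. \]
As $2^{\binom m2}=2^{m-1}2^{\binom{m-1}2}$, the target of $\partial$ in
\eqref{eq:d} has dimension at most that of its source. But $\partial$ is not
onto: every function in its image satisfies $(C_{m-1})$, and a non-zero element
of a single summand $Z_F$ does not. Hence $\ker\partial\neq0$.
\end{proof}

\begin{lemma}\label{lm:ext}
Let $|G:H|=2$ and $m=m_2(H)\geq1$. Suppose that $G\setminus H$ contains
involutions, and that $C_H(t)$ is thick of $2$-rank $m$ for every such
involution $t$. Then $m_2(G)=m+1$, and no hyperplane of $E\in\mathcal E(G)$
other than $E\cap H$ is free. In particular, $G$ satisfies $\QD_2$.
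\end{lemma}

\begin{proof}
The rank is clear. A hyperplane $F\neq E\cap H$ contains an involution
$t\notin H$. Then $F\cap H$ is a hyperplane of
$E\cap H\in\mathcal E(C_H(t))$, so it lies in a second member $E'$ of
$\mathcal E(C_H(t))$. Thus $F\leq E'\gen t\neq E$.
\end{proof}

The last tool is standard.

\begin{lemma}\label{lm:product}
Let $H_1,\dots,H_k\leq G$ commute pairwise and have centres of odd order. Then
$\sum m_2(H_i)\leq m_2(G)$. If equality holds and each $H_i$ satisfies $\QD_2$,
then so does $G$.
\end{lemma}

\begin{proof}
Multiplication $\prod H_i\to G$ has a central kernel of odd order, so it embeds
$\A_2(\prod H_i)$ in $\A_2(G)$. The former poset is homotopy equivalent to the
join of the $\A_2(H_i)$ \cite[Proposition 2.6]{Qui78}. By the K\"unneth formula
it carries a non-zero cycle of degree $\sum m_2(H_i)-1$, and a non-zero cycle
of top degree in $\A_2(G)$ is not a boundary.
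\end{proof}

\section{Some classical groups satisfy \texorpdfstring{$\QD_2$}{QD2}}
\label{sec:classical}

\begin{proposition}\label{prop:SL3}
Let $X=\SL_3(\KK)^\sigma=\SL_3^\epsilon(q)$, and suppose that $B\leq\Gamma$ is
not bad. Then $C_X(B)$ and $XB$ satisfy $\QD_2$. Their $2$-ranks are $2$ and
$2+m_2(B)$.
\end{proposition}

\begin{proof}
The groups $\SL_3^\pm(q)$ and $\SO_3(q)$ have $2$-rank $2$. The four-groups
containing a given involution correspond to the splittings of its
$(-1)$-eigenspace into two lines, orthogonal if there is a form. There are
$q(q\pm1)/2$ such splittings for $\SL_3^\pm(q)$, and at least $(q-1)/2$ for
$\SO_3(q)$. So $\SL_3^\pm(q)$ is always thick, and $\SO_3(q)$ is thick for
$q\geq5$. Now $C_X(B)$ is $\SO_3(q_B)$ if $\theta\in B$, and $\SL_3^\pm(q_B)$
otherwise. Lemma \ref{lm:count} therefore settles $C_X(B)$, and also $XB$ for
$B=1$.

If $B=\gen\phi$ or $\gen{\theta\phi}$, then Lemma \ref{lm:ext} applies to
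$X<XB$ by \eqref{eq:Lang}.

Let $B=\gen\theta$, so that $q\geq5$. An involution outside $X$ has the form
$t=g\theta$ with $g$ symmetric, and $C_X(t)\cong\SO_3(q)$. So Lemma
\ref{lm:ext} applies again. In fact $X\gen\theta$ is thick. To see this, let
$E\in\mathcal E(X\gen\theta)$, $F=E\cap X$ and $t\in E\setminus F$. The three
eigenlines of $F$ are orthogonal for the symmetric form defined by $t$. Hence
$t$ inverts $C_X(F)\cong C_{q-\epsilon}\times C_{q-\epsilon}$, and $F$ is not
free by \eqref{eq:invert}.

Finally, let $B=\gen{\theta,\phi}$ and $H=X\gen\theta$. By \eqref{eq:Lang}, the
centraliser in $H$ of an involution of $XB\setminus H$ is isomorphic to
$\SL_3^\pm(q_B)\gen\theta$. We have just shown that this is thick of $2$-rank
$3$, so Lemma \ref{lm:ext} applies to $H<XB$.
\end{proof}

The next proposition is needed only for $E_7$. Write
$\PO(V)=\Or(V)/\{\pm1\}$, where $\Or(V)$ is the full isometry group.

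\begin{proposition}\label{prop:O6}
Let $V$ be a nondegenerate orthogonal space of dimension $6$ over $\FF_q$, with
$q\geq5$ odd. Then $\A_2(\PO(V))$ carries a non-zero cycle of degree $4$.
\end{proposition}

\begin{proof}
All subspaces in this proof are nondegenerate and all decompositions are
orthogonal. A \emph{frame} is a decomposition into lines. Let $\mathcal P$ be
the poset of unordered decompositions of $V$ with at least two parts, finer
ones being larger. Sending a decomposition to the group of sign changes on its
parts embeds $\mathcal P$ in $\A_2(\PO(V))$. So it suffices to show that the map
$\partial$ of \eqref{eq:d} for $\mathcal P$ is not injective.

Let $N(d_1,\dots,d_k)$ be the number of ordered decompositions with parts of
the given dimensions, and put $N=|\Or(V)|/2$. The isometry type of the last
part is determined by those of the others. Hence Witt's theorem gives
\[ N(d_1,\dots,d_{k-1},1)=a_{d_1}\cdots a_{d_{k-1}}N, \]
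where $a_d$ is the sum of $1/|\Or(U)|$ over the two types of $d$-dimensional
space $U$:
\[ a_1=1,\qquad a_2=\frac1{2(q-1)}+\frac1{2(q+1)},\qquad
   a_3=\frac1{q(q^2-1)}. \]
There are $N/6!$ frames. By Proposition \ref{prop:local}(2), the source of
$\partial$ has dimension $5!\,N/6!=N/6$.

Read from the top, a maximal chain starts with a frame and performs four
mergers of two parts. For a plane $P$, let $\Lambda_P$ be the span of the
linear forms $z\mapsto(\partial z)(\gamma)$, where the top term of the chain
$\gamma$ consists of $P$ and four lines. Then
$\operatorname{rank}\partial=\dim\sum_P\Lambda_P$. By Proposition
\ref{prop:local}(2), $\Lambda_P$ is spanned by the forms
$\lambda(P;\ell_1,\dots,\ell_4)$ given by the chains in which $P$ absorbs
$\ell_1,\ell_2,\ell_3$ in turn, where $(\ell_1,\dots,\ell_4)$ is an ordered
frame of $P^\perp$. So $\operatorname{rank}\partial\leq N(2,1,1,1,1)=a_2N$. If
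$q\geq7$, then $a_2\leq7/48<1/6$ and we are done.

For $q=5$ we discard redundant forms, using the following relations.

\smallskip
\noindent\emph{Claim.} Let $P'\perp P$ be a plane and $j\in\{1,2\}$. The sum of
$\lambda(P;\ell_1,\dots,\ell_4)$ over the ordered frames $(\ell_j,\ell_{j+1})$
of $P'$, the other two lines being fixed, lies in $\Lambda_{P'}$.
\smallskip

The conditions $(C_i)$ with $i<5$ have two consequences for $z$. Its values on
the three ways of merging three parts in two consecutive steps sum to zero, and
it changes sign when two consecutive disjoint mergers are interchanged. Fix a
frame of $P$ and a frame $\{c,d\}$ of $P'$. By the first rule, the two orders
of absorbing $c$ and $d$ together contribute minus the value on the chain that
merges $c$ with $d$ and then absorbs $P'$. By the second, we may move the
merger of $c$ and $d$ to the start, at the cost of a sign depending only on
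$j$. Summing over $\{c,d\}$ now gives a value of $\partial z$ on a chain whose
top term contains $P'$. This proves the claim.

Order the planes of $V$ totally, and consider each $\Lambda_P$ modulo
$\sum_{P'<P}\Lambda_{P'}$. Fix a decomposition $(P,U,\ell_4)$ with $\dim U=3$.
The forms $\lambda(P;\ell_1,\dots,\ell_4)$ with $\ell_1+\ell_2+\ell_3=U$
correspond to the edges $\ell_1\subset\ell_1+\ell_2$ of the incidence graph of
the $25$ lines and $25$ planes of $U$. All degrees in this graph are at least
$4$, and two lines lie in at most one plane. So every component contains at
least $1+4\cdot3=13$ lines, and the graph is connected.

Suppose that $k$ planes $P'\subset U$ precede $P$. By the claim, the forms at
each of the $2k$ vertices $P'$ and $U\cap P'^\perp$ sum to zero in the
quotient. A dependence among these $2k$ relations has opposite coefficients at
adjacent vertices, so by connectedness their rank is at least $2k-1$. This
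inequality is strict for the first plane $P$, where $k=0$. The sum of $2k$ over
all $(P,U,\ell_4)$ is $N(2,2,1,1)$. Therefore
\[ \operatorname{rank}\partial<N(2,1,1,1,1)-N(2,2,1,1)+N(2,3,1)
   =\frac{120-25+1}{576}\,N=\frac N6. \qedhere \]
\end{proof}

\section{The Quillen dimension property for the exceptional groups}
\label{sec:exceptional}

\subsection{Cases \texorpdfstring{$G_2(q)$, ${}^2G_2(q)$ and ${}^3D_4(q)$}{G2,
2G2 and 3D4}}

\begin{proposition}\label{prop:small}
Let $L$ be ${}^3D_4(q)$ with $q$ odd, or $G_2(q)$ or ${}^2G_2(q)$ with $q>3$
odd. Then $L$ is thick. Every $2$-extension of $L$, except possibly
$G_2(9)\gen\phi$, satisfies $\QD_2$.
\end{proposition}

\begin{proof}
Write $L=\mathbf H^\rho$, where $\mathbf H$ is adjoint of type $G_2$ or $D_4$
and $\rho$ is a Steinberg endomorphism. If $n$ is the rank of $\mathbf H$, then
$\dim\mathbf H=7n$. The group $L$ has $2$-rank $3$, and the centraliser in
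$\mathbf H$ of an involution of $L$ has type $nA_1$ and dimension $3n$
\cite[4.10.5 and Table 4.5.1]{GLS98}. Decomposing the Lie algebra into weight
spaces for $A\in\A_2(L)$, we get
\[ |A|\dim C_{\mathbf H}(A)
   =\sum_{a\in A}\bigl(2\dim C_{\mathbf H}(a)-\dim\mathbf H\bigr)=(8-|A|)\,n. \]
Let $F$ be a hyperplane of $E\in\mathcal E(L)$, and let $e\in E\setminus F$. By
the formula, the reductive group $S=C_{\mathbf H}(F)^\circ$ has dimension $n$,
and $C_S(e)$ is finite. So the elements $s^{-1}s^e$, which $e$ inverts, are
dense in $S$. Thus $e$ inverts $S$, and $S$ is a maximal torus.

The order of $S^\rho$ is $\prod|\zeta-1|$, taken over the $n$ eigenvalues
$\zeta$ of $\rho$ on the characters of $S$. These have absolute value $q$, or
$\sqrt q$ for a Ree group. This exceeds $3$ unless $L={}^3D_4(3)$, and in that
case the eigenvalues are not all equal to $3$ because $L$ is twisted. Hence
$|S^\rho|>2^n=|S[2]|$, and $F$ is not free by \eqref{eq:invert}. So $L$ is
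thick, and Lemma \ref{lm:count} applies.

The group $\Out(L)$ is cyclic, of odd order for a Ree group. A nontrivial
$2$-extension has the form $L\gen\psi$ with $\psi$ a field or graph-field
involution \cite[Theorem 2.5.12]{GLS98}. By \eqref{eq:Lang}, the centraliser in
$L$ of an outer involution is ${}^3D_4(\sqrt q)$, $G_2(\sqrt q)$ or
${}^2G_2(q)$. Unless $L=G_2(9)$, we have shown that this group is thick, and
Lemma \ref{lm:ext} applies.
\end{proof}

\subsection{Cases \texorpdfstring{$F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$
and $E_8(q)$}{F4, E6, 2E6, E7 and E8}}

\begin{proposition}\label{prop:large}
Let $\GG$ have type $F_4$, $E_6$, $E_7$ or $E_8$, and let $LB$ be as in Lemma
\ref{lm:setup}(3). If $B$ is not bad, then $LB$ satisfies $\QD_2$. So does
$\Inndiag(E_7(q))$ for $q>3$.
\end{proposition}

\begin{proof}
Deleting a node with coefficient $3$ from an extended Dynkin diagram gives the
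closed subsystems
\[ 2A_2\subset F_4,\qquad 3A_2\subset E_6,\qquad A_2+A_5\subset E_7,\qquad
   4A_2\subset A_2+E_6\subset E_8. \]
Their components give homomorphisms $\pi_i:\SL_{d_i}(\KK)\to\GG$ with central
kernels and commuting images, where $d_1=3$. We define them on Chevalley
generators, so that they commute with $\theta$ and $\sigma_r$. If $d_i=3$, then
$\pi_i$ is injective, since the centre acts faithfully on the root subgroup of
a deleted node. With $X=\SL_3^\epsilon(q)$, put
\[ H_1=\pi_1(X)B\cong XB,\qquad
   H_i=\pi_i(C_X(B))\quad\text{for $i>1$ with $d_i=3$}. \]
These subgroups of $LB$ commute pairwise and have centres of odd order. They
satisfy $\QD_2$ by Proposition \ref{prop:SL3}. Outside type $E_7$ their
$2$-ranks add up to $n+m_2(B)=m_2(LB)$, and Lemma \ref{lm:product} finishes the
proof.

In type $E_7$ we still have to define $H_2$. The subsystem $A_2+A_5$ spans a
sublattice of index $3$ in the character group of $T$, and its roots are
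trivial on $\pi_2(-1)$. So $\pi_2(-1)=1$. Let $V=\FF_{q_B}^6$ with the standard
form, and choose $\iota\in\KK$ with $\iota^2=-1$. Send $g\in\Or(V)$ to
$\pi_2(g)$ if $\det g=1$, and to $\pi_2(\iota g)$ if $\det g=-1$. This is a
homomorphism. Its image $H_2\cong\PO(V)$ has trivial centre and is fixed
pointwise by $\theta$ and $\sigma_{q_B}$, so it commutes with $H_1$.

If $g$ is the reflection in a line $\ell$, then $\iota g$ lies in the torus of
elements of $\SL_6(\KK)$ that are scalar on $\ell$ and on $\ell^\perp$. On this
torus $\sigma$ acts by $s\mapsto s^{\epsilon q}$. Since reflections generate
$\Or(V)$, Lemma \ref{lm:setup}(1) gives $H_2\leq L$.

By Lemma \ref{lm:product}, $m_2(H_2)\leq m_2(LB)-m_2(H_1)=5$. Proposition
\ref{prop:O6} then shows that $H_2$ has $2$-rank $5$ and satisfies $\QD_2$, so
Lemma \ref{lm:product} applies to $H_1$ and $H_2$. For $B=\gen\theta$ it also
applies in $\Inndiag(L)$, which has $2$-rank $8$ by Theorem \ref{thm:CS}.
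\end{proof}

The groups listed in Theorem \ref{thm:main} are the eleven groups $LB$ with $B$
bad, together with $\Inndiag(E_7(3))$, $G_2(3).2$ and ${}^2G_2(3)'$. By Lemma
\ref{lm:setup}(4) and Propositions \ref{prop:small} and \ref{prop:large}, all
other $2$-extensions satisfy $\QD_2$. This proves the ``if'' part of the
theorem.

\section{The fourteen groups that fail \texorpdfstring{$\QD_2$}{QD2}}
\label{sec:fail}

We begin with a necessary condition, which complements Lemma \ref{lm:count}.

\begin{lemma}\label{lm:support}
Suppose that $G$ satisfies $\QD_2$ and $m=m_2(G)\geq2$. Then there is a
nonempty set $\mathcal S\subseteq\mathcal E(G)$ such that, for each
$E\in\mathcal S$, the hyperplanes that $E$ shares with other members of
$\mathcal S$ have trivial intersection in $E$.
\end{lemma}

\begin{proof}
Let $\sum z_E$ be a non-zero element of $\ker\partial$, and put
$\mathcal S=\{E:z_E\neq0\}$. By $(C_m)$, the function $z_E$ vanishes on the
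chains through any hyperplane not shared within $\mathcal S$. If all the shared
hyperplanes contain some $e\neq1$ in $E$, then $z_E$ is a top-degree cycle of
the poset $\{D\neq1:D\gen e<E\}$. This poset is contractible via
$D\leq D\gen e\geq\gen e$, so $z_E=0$.
\end{proof}

From now on $r=3$, and $\GG$ has any exceptional type. Put
\[ \hG=\GG\gen\theta,\qquad E_0=T[2]\times\gen\theta,\qquad
   \tau_0=\theta\sigma_3. \]
Centralisers written $C(\,\cdot\,)$ are taken in $\hG$.

\begin{lemma}\label{lm:cent}
Every elementary abelian $2$-subgroup of rank $n+1$ in $\hG$ is conjugate to
$E_0$, and $C(E_0)=E_0$. For each hyperplane $F$ of $E_0$ we have $C(F)=SE_0$,
where $S$ is a possibly trivial torus that is inverted by the elements of
$E_0\setminus F$ and on which $\tau_0$ acts by $s\mapsto s^{-3}$.
\end{lemma}

\begin{proof}
The character group of $T$ is the root lattice $Q$, and that of $T[2]$ is
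$Q/2Q$. Congruences between vectors below are modulo $2Q$. Scale the form so
that short roots have norm $2$, calling all roots short in type $E_n$. The
short roots form an irreducible system that spans the even lattice $Q$. No root
lies in $2Q$, and congruent short roots are equal or opposite. It follows that
only $\pm1$ in $\pm W$ act trivially on $Q/2Q$.

For $D\leq T[2]$, the group $C(D)$ is generated by the root subgroups
$U_\alpha$ with $\alpha(D)=1$ and by the elements of $N_{\hG}(T)$ that
centralise $D$. Hence $C(T[2])=T\gen\theta$. This gives $C(E_0)=E_0$ and the
case $F=T[2]$. It also gives the conjugacy statement in type $E_6$, by Theorem
\ref{thm:CS} and the fact that the elements of $T\theta$ are $T$-conjugate. In
the other types that statement is part of Theorem \ref{thm:CS}.

Any other hyperplane has the form $F=D\times\gen{\theta'}$, where
$\theta'\in T[2]\theta$ and $D$ is the kernel on $T[2]$ of some
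$\mu\in Q\setminus2Q$. For a root $\alpha\equiv\mu$, the fixed points of
$\theta'$ in the corresponding $\SL_2(\KK)$ form the torus $\SO(x^2+y^2)$ or
$\SO(x^2-y^2)$. Let $S_\alpha$ be its image in $\GG$. It is centralised by $F$
and inverted by $T[2]\setminus D$. The first of the two tori is nonsplit over
$\FF_3$ and centralised by $\theta$; the second is split and inverted by
$\theta$. In both cases $\tau_0$ acts by $s\mapsto s^{-3}$.

Suppose that $\mu$ is congruent to a long root, so the type is $G_2$ or $F_4$.
The roots congruent to $\mu$ then form a subsystem $nA_1$, and the $S_\alpha$
generate a maximal torus $S$. Now $S[2]\leq C(E_0)\cap C(S)=F$, so $F=S[2]$. By
the case already treated, $|C(F):S|=2$, and hence $C(F)=SE_0$.

In the remaining cases $M=C(D)^\circ$ is $T$, or $\gen{T,U_{\pm\alpha}}$ for a
short root $\alpha\equiv\mu$. We claim that $C(D)=M\gen{\theta'}$. Let
$w\in\pm W$ centralise $D$, with $w\neq\pm1$. Then $wx\equiv x+f(x)\mu$ for a
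non-zero linear form $f$ on $Q/2Q$. Since $w$ preserves
$\nu(x)=(x,x)/2\bmod2$, we have $(x,\mu)=\nu(\mu)$ in $\FF_2$ whenever
$f(x)=1$. Such vectors span $Q/2Q$, so $(\,\cdot\,,\mu)=\nu(\mu)f$.

Moreover $\nu(\mu)=1$. In types $G_2$ and $F_4$ this holds because every
non-zero class of $Q/2Q$ contains a root. In type $E_n$, if $\nu(\mu)=0$ then
$Q+\mathbb Z\mu/2$ would be an integral lattice containing $Q$ with index $2$,
although $\det Q\leq3$. Now choose a short root $\beta$ with $f(\beta)=1$. Then
$(w\beta,\beta)$ is odd, so one of $w\beta\pm\beta$ is a short root
$\alpha\equiv\mu$. The reflection $s_\alpha$ agrees with $w$ on $Q/2Q$, so
$w=\pm s_\alpha$. This proves the claim.

Thus $C(F)=C_M(\theta')\gen{\theta'}$. If $M=T$, this is $E_0$. Otherwise, the
fixed points of $\theta'$ in $M/Z(M)\cong\PGL_2(\KK)$ form the normaliser of a
torus, which is the image of $S_\alpha T[2]$. The fixed points in $Z(M)$ lie in
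$T[2]$. Hence $C(F)=S_\alpha E_0$.
\end{proof}

\begin{proposition}
The groups listed in Theorem \ref{thm:main} fail $\QD_2$.
\end{proposition}

\begin{proof}
Suppose that one of these groups $G$ satisfies $\QD_2$, and take $\mathcal S$
as in Lemma \ref{lm:support}.

Distinct Sylow $2$-subgroups of ${}^2G_2(3)\cong\PSL_2(8){:}3$ meet trivially.
So all hyperplanes are free if $G={}^2G_2(3)'$. If $G=G_2(3).2$, an outer
involution has centraliser $2\times{}^2G_2(3)$, so every hyperplane of
$E\in\mathcal E(G)$ other than $E\cap L$ is free. Both cases contradict Lemma
\ref{lm:support}.

It remains to treat $\Inndiag(E_7(3))$ and the groups $LB$ with $B$ bad. We
work in $\hG\rtimes\gen{\sigma_3}$. If $E=gE_0g^{-1}$ with $g\in\hG$, call
$\tau=g\tau_0g^{-1}$ \emph{adapted} to $E$. Since $C(E)=E$, the elements of the
coset $\hG\sigma_3$ that centralise $E$ are exactly those of $E\tau$. Let $F$
be a hyperplane of $E$, with $C(F)=SE$ as in Lemma \ref{lm:cent}. If
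$e\in E\setminus F$, then $e\tau$ acts on $S$ by $s\mapsto s^3$, with fixed
points $S[2]\leq C(E)=E$. Therefore
\begin{equation}\label{eq:free}
C(F)\cap C(e\tau)=E\qquad\text{for all }e\in E\setminus F.
\end{equation}

Suppose that $q=3$, so that $G\leq C(\sigma)$ and $m_2(G)=n+1$. Let
$E\in\mathcal S$, and let $\tau$ be adapted to $E$. Then $\sigma=e\tau$ for
some $e\in E$. By \eqref{eq:free}, every hyperplane that misses $e$ is free, so
$e=1$ by Lemma \ref{lm:support}. Thus $\sigma$ is the only element adapted to
any member of $\mathcal S$.

Now let $E\neq E'$ in $\mathcal S$ share a hyperplane $F$, and let
$x\in E\setminus F$. Since $E'\leq C(F)=SE$ and $S[2]\leq E$, we have
$E'=\gen{F,sx}$ for some $s\in S$. Choose $u\in S$ with $u^2=s$. Then
$E'=uEu^{-1}$, so $u\sigma u^{-1}$ is adapted to $E'$ and must equal $\sigma$.
Hence $u=\sigma(u)=u^{-3}$. This gives $s\in S[2]\leq E$ and $E'=E$, a
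contradiction.

Suppose finally that $q=9$. Then $G=H\gen\phi$ with $H=L\gen\theta\leq\hG$. Let
$A\in\mathcal S$ and $E=A\cap H$, and let $\tau$ be adapted to $E$. The map
$h\phi\mapsto h\sigma_3$ is a bijection from $A\setminus E$ to $E\tau$. Let $a$
be the element corresponding to $\tau$. A hyperplane of $A$ that misses $a$ is
either $E$, or $\gen{F,ea}$ with $F$ a hyperplane of $E$ and
$e\in E\setminus F$. By Lemma \ref{lm:cent} and \eqref{eq:free}, its
centraliser in $H$ is $E$. So its centraliser in $G$ is $A$, and it is free.
Hence all shared hyperplanes of $A$ contain $a$, contrary to Lemma
\ref{lm:support}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:parabolic}
The proof for $E_7(q)$ in \cite{Pit} asserts that a parabolic subgroup of type
$D_6$ has $2$-rank $8$. However, a $2$-subgroup of a proper parabolic subgroup
lies in a Levi subgroup, so it centralises a nontrivial torus of $\GG$. The
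subgroups of rank $8$ are self-centralising, by the first part of the proof of
Lemma \ref{lm:cent}, which is valid in every odd characteristic. So no proper
parabolic subgroup attains the $2$-rank. The same obstruction arises for
$E_6(q)$ and ${}^2E_6(q)$ extended by a graph involution. Proposition
\ref{prop:large} replaces these arguments, as well as the one for $E_8(q)$ that
depends on them.
\end{remark}

\end{document}
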